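\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title{Winning combinations of history-dependent games with arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kay and Johnson [Phys. Rev. E {\bf 67}, 056128 (2003)] found when two fair
games, each remembering two results, become winning under random switching.
Here we treat games that remember $m$ results. The gain of a random combination
has the sign of a polynomial of degree at most $2^{m-1}-2$ in the switching
probability, and every such polynomial occurs. The largest possible number of
reversals between winning and losing is therefore exactly $2^{m-1}-2$. For
periodic switching no comparable criterion exists: at memory $29$ it is
undecidable whether some schedule wins, even if one game is a fair coin. We also
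determine which gain curves can be approached, and which sets of winning
mixtures can arise from more than two games.
\end{abstract}

\maketitle

\section{Introduction}

The Parrondo effect occurs when games that lose or break even on their own
become winning once a player switches between them. It began as a discrete
version of the flashing Brownian ratchet \cite{reimann}. Parrondo, Harmer and
Abbott \cite{pha} then showed that the rules need not refer to the player's
capital, since a short memory of past results is enough.

Let $X(t)$ be the capital and let $\sigma_t=X(t)-X(t-1)=\pm1$ be the result at
time $t$. A \emph{game of memory $m$} consists of $2^m$ coins, one for each
history of length $m$. The probability of a win at time $t$ is
\begin{equation}
 \tfrac12\,[1+\beta(\sigma_{t-m},\ldots,\sigma_{t-1})],\qquad |\beta|<1 .
\end{equation}
We call $\beta$ the bias. The \emph{fair coin} is the game $\beta\equiv0$. A game
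of memory $m$ is also a game of any larger memory.

Games are combined either by choosing one independently at each step or by
following a periodic schedule. Any history can follow any other after $m$ steps,
so there is a unique stationary or periodic regime, which is approached from
every initial history. We always work in this regime and write
$\mu_t=\langle\sigma_t\rangle$. The \emph{gain} $g$ is the time average of
$\mu_t$. A game or combination is winning, fair or losing according as $g>0$,
$g=0$ or $g<0$.

Reference \cite{pha} combined a memoryless game with a game of memory two. Kay
and Johnson \cite{kj} allowed both games to have memory two. They found the exact
region in which the equal random mixture of two fair games wins, and a method
for evaluating a given periodic schedule. Ethier and Lee \cite{el} proved limit
theorems and showed, for the family of Ref.~\cite{pha}, that the sign of the gain
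does not depend on the switching probability. Luck \cite{luck} analyzed periodic
and aperiodic schedules, again at memory two. Reversals of the gain as the
switching probability varies were found in collective games \cite{amengual},
and methods for placing a current reversal in a ratchet are reviewed in
Ref.~\cite{reimann}. For capital-dependent games the gain can approach $1$
\cite{strong}.

Kay and Johnson closed by asking how the effect could be predicted for more
general games, and for more than two of them. Is there a criterion like theirs
at every memory? Does it matter whether the switching is random or periodic?

In this paper we show that the two kinds of switching have opposite answers. In
Sec.~II we classify the possible signs of the gain under random switching, for
each memory (Theorem~\ref{th:random}). In Sec.~III we prove that the existence of
a winning periodic schedule is undecidable (Theorem~\ref{th:periodic}). In
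Sec.~IV we consider the size of the gain, and in Sec.~V more than two games.
Section~VI is a summary.

As in Ref.~\cite{kj}, we state the results for fair games. The games constructed
in Theorems~\ref{th:random}, \ref{th:periodic} and \ref{th:many} can be taken
arbitrarily close to the fair coin, and they then give the effect for strictly
losing games too. Indeed, subtract $\epsilon$ from every probability of winning.
The gain is a smooth function of the coins, and its derivative in $\epsilon$
equals $-2$ at the fair coin, so it is negative nearby. Each game thus becomes
losing for small $\epsilon>0$, while a given winning combination still wins by
continuity.

\section{Random combinations of games with arbitrary memory}

If game B is chosen with probability $\alpha$ and game A otherwise, the
combination is the single game with bias $(1-\alpha)\beta_A+\alpha\beta_B$. We
write $g(\alpha)$ for its gain. We first need the gain of a single game in a form
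that shows its degree in $\beta$.

Put $n=2^{m-1}$. Let $s=(s_1,\ldots,s_m)$ denote a history, with $s_m$ the latest
result, and let $u$ denote a history of length $m-1$. Functions of $u$ are vectors
in $\mathbb R^n$, and $\av$ denotes the uniform average over $u$. Every function
of $s$ has a unique expansion
\begin{equation}
 f(s)=\sum_{S\subseteq\{1,\ldots,m\}}C_S\prod_{i\in S}s_i .
\end{equation}
Call $f$ \emph{consistent} if $C_S=C_{S'}$ whenever $S'$ is a translate of $S$.
If $f$ is $2^m$ times the stationary distribution, then the $C_S$ are correlation
functions. In that case $f$ is consistent, $C_\emptyset=1$ and $C_{\{m\}}=g$.

For a consistent $f$ we can separate either the last or the first variable:
\begin{equation}
 f(u,s_m)=a(u)+s_m\,y(u),\qquad f(s_1,u)=a(u)+s_1\,x(u).
\end{equation}
Consistency makes the two functions $a$ equal. Each nonempty $S$ has exactly one
translate that contains $m$ and exactly one that contains $1$. Hence $C_\emptyset$
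and $y\in\mathbb R^n$ can be chosen freely, and they determine $f$. Moreover
\begin{equation}
 x=Uy,\qquad a=C_\emptyset+Vy,\qquad C_{\{m\}}=\av y ,
\end{equation}
where $U$ and $V$ are matrices that depend only on $m$. The matrix $U$ is
invertible, because it permutes the expansion coefficients.

Split the bias in the same way, as $\beta(s_1,u)=\eta(u)+s_1\gamma(u)$. One step
of the game sends $f$ to
\begin{equation}
 f'(u,\sigma)=\tfrac12\sum_{s_1=\pm1}f(s_1,u)\,[1+\sigma\beta(s_1,u)]
 =a(u)+\sigma\,[\eta(u)a(u)+\gamma(u)x(u)] .
\end{equation}
Let $\Gamma$ and $H$ be the diagonal matrices with entries $\gamma(u)$ and
$\eta(u)$. A consistent $f$ is then stationary exactly when
\begin{equation}
 (1-\Gamma U-HV)\,y=C_\emptyset\,\eta .
 \label{eq:linear}
\end{equation}

The matrix on the left is invertible. A null vector would give a stationary
signed measure of total mass zero, and for an irreducible chain such a measure
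vanishes. Its determinant $D$ equals $1$ at $\beta=0$, and the set of games is
convex, so $D>0$ for every game. Cramer's rule now gives
\begin{equation}
 g=\frac ND,\qquad N=\av\bigl[\operatorname{adj}(1-\Gamma U-HV)\,\eta\bigr],
 \label{eq:gain}
\end{equation}
where $\operatorname{adj}$ is the adjugate. The numerator has degree at most $n$
in $\beta$, although the chain has $2n$ states.

For two fair games, $N$ vanishes at $\alpha=0$ and $\alpha=1$. Therefore
\begin{equation}
 g(\alpha)=\frac{\alpha(1-\alpha)\,Q(\alpha)}{D(\alpha)},\qquad
 \deg Q\le 2^{m-1}-2,\qquad D>0\ \text{on }[0,1],
 \label{eq:Q}
\end{equation}
with $Q$ and $D$ polynomials. For $m=1$ this forces $g\equiv0$.

\subsection{Special cases $m=2$ and $m=3$}

For $m=2$, let $r_1,\ldots,r_4$ be the probabilities of a win after the histories
LL, LW, WL and WW, where L is a loss and W a win. The gain has the sign of
$r_1r_2-(1-r_3)(1-r_4)$ \cite{pha}. For a mixture of fair games $\{p_i\}$ and
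$\{q_i\}$ this expression equals
\begin{equation}
 \alpha(1-\alpha)\,p_2q_2
 \left(\frac{1-p_3}{p_2}-\frac{1-q_3}{q_2}\right)
 \left(\frac{1-p_4}{p_2}-\frac{1-q_4}{q_2}\right).
 \label{eq:KJ}
\end{equation}
Thus $Q$ is a constant, and $Q>0$ is the criterion obtained in Ref.~\cite{kj} at
$\alpha=\frac12$.

One more step of memory already produces reversals. Take
$\beta=b_0+b_1\sigma_{t-1}+b_2\sigma_{t-2}+b_3\sigma_{t-1}\sigma_{t-3}$. In terms
of $c_1=\langle\sigma_t\sigma_{t-1}\rangle$,
$c_2=\langle\sigma_t\sigma_{t-2}\rangle$ and
$c_3=\langle\sigma_t\sigma_{t-1}\sigma_{t-2}\rangle$, Eq.~\eqref{eq:linear} reads
\begin{align}
 g&=b_0+(b_1+b_2)g+b_3c_2, & c_1&=b_1+(b_0+b_3)g+b_2c_1,\notag\\
 c_2&=b_2+b_0g+b_1c_1+b_3c_3, & c_3&=(b_0+b_3)c_1+(b_1+b_2)g .
\end{align}
Elimination gives $N=(1-b_2)(b_0+b_2b_3)+b_1b_3[b_1+b_3(b_0+b_3)]$. Let A be the
fair coin and let B have
$(b_0,b_1,b_2,b_3)=(\frac3{1600},-\frac25,-\frac3{50},\frac12)$. Replacing each
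$b_i$ by $\alpha b_i$, we find
\begin{equation}
 N(\alpha)=\alpha(1-\alpha)\,\frac{150-2241\alpha+4015\alpha^2}{80000}.
\end{equation}
So B is fair. The combination loses between the two roots
$\alpha\approx0.078$ and $\alpha\approx0.480$, and wins on both sides of them.

\subsection{General case}

We now show that the degree bound in Eq.~\eqref{eq:Q} is the only restriction on
$Q$. We need the following fact, which in the language of control theory says
that the system is observable through its average.

\begin{lemma}\label{lem:obs}
There are real vectors $\gamma$ arbitrarily close to $0$ for which the conditions
$\av[(\Gamma U)^j\eta]=0$, $j=0,1,2,\ldots$, imply $\eta=0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ has no zero entry and fails the claim. The vectors $\eta$
satisfying the conditions form a nonzero subspace that is invariant under
$\Gamma U$. Its complexification contains an eigenvector $z$, with
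$\Gamma Uz=\lambda z$ and $\av z=0$. Since $\Gamma U$ is invertible,
$\lambda\ne0$.

Let $T$ be the support of $z$. Then $|T|\ge2$, and for $u\in T$ we have
$(Uz)(u)\ne0$ and
\begin{equation}
 \gamma(u)=\frac{\lambda\,z(u)}{(Uz)(u)} .
\end{equation}
Normalize one fixed entry of $z$ on $T$ to $1$. Because $\av z=0$, only $|T|-2$
entries remain free. Counting $\lambda$, the right-hand sides are $|T|$ rational
functions of $|T|-1$ variables, so they are algebraically dependent. Hence
$\gamma$ is a zero of a nonzero polynomial that depends only on $U$ and $T$.

There are finitely many sets $T$, and the zeros of finitely many nonzero
polynomials cannot cover an open subset of $\mathbb R^n$.
\end{proof}

Fix a small $\gamma$ as in Lemma~\ref{lem:obs}. Let A be the fair coin and let B
have parameters $(\gamma,\eta)$, so that the mixture has parameters
$(\alpha\gamma,\alpha\eta)$. By Eq.~\eqref{eq:gain},
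\begin{equation}
 N(\alpha)=\alpha P_\eta(\alpha),\qquad
 P_\eta(\alpha)=\av\bigl[\operatorname{adj}(1-\alpha\Gamma U-\alpha HV)\,\eta\bigr].
\end{equation}
The map $\eta\mapsto P_\eta$ is a polynomial map from $\mathbb R^n$ to the
$n$-dimensional space of polynomials of degree at most $n-1$, and $P_0=0$. Its
derivative at $\eta=0$ sends $\eta$ to the polynomial
\begin{equation}
 \av\bigl[\operatorname{adj}(1-\alpha\Gamma U)\,\eta\bigr]
 =\det(1-\alpha\Gamma U)\sum_{j\ge0}\alpha^j\av[(\Gamma U)^j\eta],
\end{equation}
where the series converges for small $\alpha$. By Lemma~\ref{lem:obs} this
derivative is injective, and hence invertible.

Let $Q$ be any polynomial of degree at most $n-2$. By the inverse function
theorem, for each small $\delta>0$ there is an $\eta$ with
$P_\eta=\delta(1-\alpha)Q$, and $\eta\to0$ as $\delta\to0$. Then $g(1)=0$, so B is
exactly fair. Absorbing $\delta$ into $D$, we have proved the following.

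\begin{theorem}\label{th:random}
Let $m\ge2$. The gain of a random combination of two fair games of memory $m$ has
the form \eqref{eq:Q}. Conversely, every real polynomial $Q$ of degree at most
$2^{m-1}-2$ occurs in Eq.~\eqref{eq:Q} for some pair of fair games of memory $m$.
One game can be the fair coin and the other arbitrarily close to it.

In particular, the gain changes sign at most $2^{m-1}-2$ times in $0<\alpha<1$.
This number is attained, and the reversals can be placed at any prescribed points.
\end{theorem}

The maximal numbers of reversals for $m=2,3,4,5$ are thus $0,2,6,14$. Both games
can also be made history-dependent. Any game with parameters $(\gamma_0,0)$ is
fair by Eq.~\eqref{eq:gain}. If it replaces the fair coin, we still have
$N=\alpha P_\eta$ with $\deg P_\eta\le n-1$ and $P_0=0$. For small $\gamma_0$ the
derivative stays invertible, so the same proof applies.

\section{Periodic combinations of games with arbitrary memory}

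The gain of a given periodic schedule can be found by linear algebra
\cite{kj,el}. We ask instead whether a given pair of fair games has \emph{any}
winning schedule.

Related questions are known to be undecidable for probabilistic automata
\cite{paz,blondel} and for ergodic Markov decision processes with unobserved
state \cite{chatterjee}. Those results allow general transition matrices, and
they do not apply directly here. In our setting the state is the list of recent
results, the payoff is the latest result, and both games must be exactly fair.
Our main step is to show that such games can nevertheless carry out an arbitrary
small linear recursion exactly.

A \emph{keyword} of length $\ell\ge4$ is a word in L and W that begins with LLW,
ends with W, and contains LL only at its beginning. Such words form a
non-overlapping code of the kind introduced by Gilbert \cite{gilbert}. There are
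at least $\ell-3$ keywords of length $\ell$. For $\ell=9$ there are $13$, one for
each five-letter word without LL. Our games will toss a fair coin except
immediately after a keyword.

\begin{lemma}\label{lem:signal}
Suppose that there are at least $r+1$ keywords of length $\ell$. Let $\mathcal D$
be a finite set of integers $d\ge\ell+1$. For each label $G$ in a finite set,
choose a vector $b^G\in\mathbb R^r$, and for each $d\in\mathcal D$ an $r\times r$
matrix $M^G_d$ and a row vector $c^G_d$. If their entries are small enough, there
are games $G$ of memory $\ell+\max\mathcal D$ with the following properties.
\begin{enumerate}
\item[(i)] The bias of $G$ is a linear function of $(b^G,M^G_d,c^G_d)$. This
function has integer coefficients and is the same for all $G$.
\item[(ii)] For every periodic schedule $(G_t)$ there are periodic vectors
$v(t)\in\mathbb R^r$ such that
\begin{equation}
 v(t)=(1-\mu_{t-\ell})\,b^{G_t}+\sum_{d\in\mathcal D}M^{G_t}_d\,v(t-d),\qquad
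 \mu_t=\sum_{d\in\mathcal D}c^{G_t}_d\,v(t-d).
 \label{eq:signal}
\end{equation}
\end{enumerate}
\end{lemma}

The proof is given in the Appendix. We use the lemma to let the gaps in a
schedule select a product of matrices. Let $Z_1,\ldots,Z_7$ be real $7\times7$
matrices, $z_0$ a column vector and $\rho$ a row vector. For a word
$I=i_1\ldots i_k$ over $\{1,\ldots,7\}$, possibly empty, put
\begin{equation}
 \phi(I)=\rho\,Z_{i_k}\cdots Z_{i_1}z_0 .
\end{equation}

Take $\ell=9$, $r=9$ and $\mathcal D=\{10,11,\ldots,17,20\}$, so that the memory
is $29$. Give game A zero coefficients, which makes it the fair coin. Let
$\chi_t=1$ if B is played at time $t$ and $\chi_t=0$ otherwise. Write
$v=(v_1,v_2,z)$ with $z\in\mathbb R^7$, and choose the coefficients of B so that
Eq.~\eqref{eq:signal} becomes
\begin{align}
 v_1(t)&=\kappa\chi_t\,(1-\mu_{t-9}),\notag\\
 v_2(t)&=\kappa\chi_t\,v_1(t-10),\notag\\
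 z(t)&=\chi_t\Bigl\{\bigl[\kappa^2v_1(t-20)-\kappa v_2(t-10)\bigr]z_0
        +\kappa\sum_{i=1}^7Z_i\,z(t-10-i)\Bigr\},\label{eq:machine}\\
 \mu_t&=\kappa\chi_t\,\rho\,z(t-10).\notag
\end{align}
Here $\kappa>0$ is small enough for Lemma~\ref{lem:signal} to apply and for
$\kappa\sum_i\|Z_i\|<1$ to hold.

The square bracket equals $\kappa^3\chi_{t-20}(1-\chi_{t-10})(1-\mu_{t-29})$. Since
$z$ is bounded, iterating the third equation gives the absolutely convergent sum
\begin{equation}
 \mu_t=\sum_I\kappa^{k+4}\,\phi(I)\,\Theta_I(t)\,(1-\mu_{t_0-29}),\qquad
 \Theta_I(t)=\chi_{t_0-20}\,(1-\chi_{t_0-10})\,\chi_{t_0}\chi_{t_1}\cdots\chi_{t_k}\,\chi_t .
 \label{eq:sum}
\end{equation}
In the term for $I=i_1\ldots i_k$, the times are fixed by $t_k=t-10$ and
$t_j-t_{j-1}=10+i_j$. Every factor $1-\mu$ is strictly positive.

\begin{lemma}\label{lem:iff}
The game B is fair. It has a winning periodic combination with the fair coin if
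and only if $\phi(I)>0$ for some word $I$.
\end{lemma}

\begin{proof}
If $\chi\equiv1$, every $\Theta_I$ vanishes, so B is fair. If $\phi\le0$ on all
words, Eq.~\eqref{eq:sum} gives $\mu_t\le0$ for every schedule and every $t$.

Now suppose that $\phi(I)>0$ for $I=i_1\ldots i_k$. Play B at times separated by
the gaps
\begin{equation}
 20,\quad 10+i_1,\quad\ldots,\quad 10+i_k,\quad 10,
\end{equation}
repeated periodically, and play A at all other times. Suppose that
$\Theta_{I'}(t)=1$ for some word $I'$.

All gaps are at least $10$. Hence B is not played between $t_0-20$ and $t_0$,
except possibly at $t_0-10$, and that is excluded by the factor
$1-\chi_{t_0-10}$. So this interval is a gap of length $20$. Each later interval
in $\Theta_{I'}$ is shorter than $20$ and is therefore a single gap. The last of
them has length $10$ and the others are longer, which forces $I'=I$.

Thus $\mu_t>0$ at one time in each period, and $\mu_t=0$ at all other times.
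\end{proof}

We now use the Post correspondence problem. An instance consists of pairs of
words $(a_i,a_i')$ over the alphabet $\{1,2\}$. The question is whether
$a_{i_1}\cdots a_{i_k}=a'_{i_1}\cdots a'_{i_k}$ for some nonempty word
$i_1\ldots i_k$. Matiyasevich and S\'enizergues \cite{ms} proved that this is
undecidable for instances with seven pairs. Its translation into matrices is
standard \cite{paterson,blondel}, and we recall it.

Let $x$ and $y$ be the two concatenations, read as integers in base $3$. They are
equal exactly when the concatenations are equal. Let $e=0$ for the empty index
word and $e=1$ otherwise. Appending the index $i$ acts by
\begin{equation}
 e\mapsto1,\qquad x\mapsto3^{|a_i|}x+[a_i],\qquad y\mapsto3^{|a'_i|}y+[a'_i],
\end{equation}
where $|a|$ is the length of $a$ and $[a]$ is its value in base $3$. This is a
linear map $Z_i$, with integer entries, of the vector $(1,e,x,y,x^2,xy,y^2)$.
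Take $z_0=(1,0,\ldots,0)$ and choose $\rho$ so that
\begin{equation}
 \phi=e-(x-y)^2 .
\end{equation}
Then $\phi(I)>0$ exactly when $I$ solves the instance. An admissible rational
$\kappa$, as small as we like, can be computed from the instance, and the coins of
B are then rational. By Lemma~\ref{lem:iff}, B has a winning schedule exactly when
the instance has a solution.

The same construction shows how irregular the winning region is. Let all the
$Z_i$ act by $e\mapsto1$, $x\mapsto2x$, $y\mapsto y$. Start from
$(e,x,y)=(0,\lambda,1)$ with $0<\lambda<1$, and take $\phi=e/16-(x-y)^2$. One
value of $\kappa$ serves for all $\lambda$, and the coins of B are polynomials in
$\lambda$. By Lemma~\ref{lem:iff}, a winning schedule exists exactly when
$|2^k\lambda-1|<\frac14$ for some $k\ge1$. These values of $\lambda$ form
infinitely many disjoint open intervals. A finite system of polynomial conditions
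on the coins could produce only finitely many. We have therefore proved the
following.

\begin{theorem}\label{th:periodic}
Fix $m\ge29$. No algorithm can decide, from the rational coins of a fair game B
of memory $m$, whether some periodic combination of B with the fair coin is
winning. This remains true if B is required to lie within any fixed positive
distance of the fair coin.

Moreover, the set of fair games B that have such a combination is not
semialgebraic. That is, it is not a finite Boolean combination of polynomial
inequalities in the coins.
\end{theorem}

The problem for two arbitrary fair games contains this one, so it is undecidable
as well. Since each single schedule can be evaluated exactly, there is also no
computable bound on the shortest winning period. For random switching, in
contrast, one only has to test whether the polynomial $Q$ is positive somewhere
in $(0,1)$.

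\section{Varying the switching probability: the size of the gain}

The gain curve shown in Ref.~\cite{kj} has a single hump.
Theorem~\ref{th:random} allows many humps, but its construction makes them small.
If the memory is unrestricted, their size can be prescribed too. We use Bernstein
polynomials, as is done when simulating one coin with another \cite{keane}.

\begin{theorem}\label{th:size}
Let $f:[0,1]\to[-1,1]$ be continuous, with $f(0)=f(1)=0$. For every $\delta>0$
there are two fair games of finite memory with $|g(\alpha)-f(\alpha)|<\delta$ for
all $\alpha\in[0,1]$.
\end{theorem}

\begin{proof}
By Bernstein's approximation theorem, applied to a slightly reduced multiple of
$f$, we may assume that
\begin{equation}
 f(\alpha)=\sum_{j=0}^kf_j\binom kj\alpha^j(1-\alpha)^{k-j},\qquad |f_j|<1 .
\end{equation}
We may also assume that $|f_j|+\delta<1$ for all $j$. Let
$\theta_A,\theta_B\in[-\delta/2,\delta/2]$ and $0<\xi<1$. For the moment we allow
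coins with probability $0$ or $1$.

Say that the game is \emph{at rest} if the last $k+3$ results are equal. Let $e$
be the number of results since it was last at rest. The rules are as follows.
\begin{itemize}
\item If $e=0$, the last result is repeated with probability $1-\xi$.
\item If $1\le e\le k$, game A loses and game B wins.
\item If $e=k+1$, game $G\in\{A,B\}$ tosses a \emph{deciding} coin with bias
$f_j+\theta_G$, where $j$ is the number of wins among the last $k$ results.
\item In every other case the last result is repeated.
\end{itemize}
These rules need memory $2k+4$.

When a rest is broken, no new run of length $k+3$ can form until after the
deciding toss. Rest is regained within $2k+4$ steps, with the sign of that toss.
The number $j$ is binomial, so the deciding tosses are independent with mean
\begin{equation}
 f^*(\alpha)=f(\alpha)+(1-\alpha)\theta_A+\alpha\theta_B .
\end{equation}
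The rests have mean length $1/\xi$, independently of their signs. Hence
$g\to f^*$ as $\xi\to0$, uniformly in $(\alpha,\theta_A,\theta_B)$. Fix $\xi$ so
that $|g-f^*|<\delta/4$.

The history consisting only of wins can be reached from every history. So the
stationary distribution is unique, and it varies continuously when the coins are
perturbed. Multiply all biases by a number slightly less than $1$. All coins now
lie in $(0,1)$, and by compactness we still have $|g-f^*|<\delta/2$ uniformly.

The gain $g(0)$ of A depends continuously on $\theta_A$ alone. It is negative at
$\theta_A=-\delta/2$ and positive at $\theta_A=\delta/2$, so some $\theta_A$ makes
A fair. We choose $\theta_B$ in the same way. Then $|g-f|<\delta$.
\end{proof}

\section{Combining more than two games}

Suppose that game $i$ of $k$ fair games is chosen with probability $\alpha_i$. At
memory two, $r_1r_2-(1-r_3)(1-r_4)$ is a quadratic form in the $\alpha_i$ with no
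square terms. Some mixture therefore wins only if some pair of the games already
wins. With longer memory this restriction disappears.

\begin{theorem}\label{th:many}
(a) A subset of the probability simplex is the set of winning random mixtures of
some $k$ fair games of finite memory if and only if it equals $\{F>0\}$ for a real
polynomial $F$ that vanishes at the vertices.

(b) Take finitely many periodic schedules, each using at least two of the $k$
labels, and none a shift of another. Assign to each of them one of the outcomes
winning, fair or losing. Then there are $k$ fair games that realize all these
outcomes.
\end{theorem}

\begin{proof}
The condition in (a) is necessary by Eq.~\eqref{eq:gain}, with $F=N$.

For the constructions, let $h\ge2$ and let $\varphi$ be a real function on words
of length $h$ over $\{1,\ldots,k\}$ that vanishes on constant words. Apply
Lemma~\ref{lem:signal} with $\ell$ large and the single delay $\tau=\ell+1$. Use
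one component $v_w$ for each word $w$ of length $1,\ldots,h-1$, with
\begin{align}
 v_i(t)&=\kappa\,\mathbf 1[G_t=i]\,(1-\mu_{t-\ell}),\notag\\
 v_{wi}(t)&=\kappa\,\mathbf 1[G_t=i]\,v_w(t-\tau),\\
 \mu_t&=\kappa\sum_{|w|=h-1}\varphi(wG_t)\,v_w(t-\tau).\notag
\end{align}
For small $\kappa>0$ this defines $k$ games, and
\begin{equation}
 \mu_t=\kappa^h\,\varphi\bigl(G_{t-(h-1)\tau}\ldots G_{t-\tau}G_t\bigr)\,
 \bigl(1-\mu_{t-(h-1)\tau-\ell}\bigr).
 \label{eq:window}
\end{equation}
Each game is fair because $\varphi$ vanishes on constant words.

For (a), use $\sum_i\alpha_i=1$ to write $F$ as a homogeneous polynomial
$\sum_w\varphi(w)\alpha_{w_1}\cdots\alpha_{w_h}$. Since $F$ vanishes at the
vertices, $\varphi$ vanishes on constant words. By Lemma~\ref{lem:signal}(i), the
random mixture is the game with averaged coefficients. Applying
Lemma~\ref{lem:signal}(ii) to this single game gives $g=\kappa^hF(1-g)$. So $g$ has
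the sign of $F$.

For (b), let $h$ be a common multiple of the periods and let $\ell$ be a multiple
of $h$. Then $G_{t-j\tau}=G_{t-j}$ in each of the schedules. Blocks of $h$
consecutive labels are never constant, and no such block occurs in two of the
schedules. Set $\varphi=1$, $0$ or $-1$ on the blocks of each schedule according
to its assigned outcome, and $\varphi=0$ elsewhere. Equation~\eqref{eq:window}
gives the result.
\end{proof}

For example, take $h=k$, with $\varphi=1$ on the word $12\ldots k$ and $\varphi=0$
elsewhere. Every random mixture that uses all $k$ games then wins. Every random or
periodic combination that omits one of them is exactly fair.

\section{Summary}

We have extended the analysis of two history-dependent games from memory two to
every memory. Under random switching, the possible signs of the gain are exactly
those of the polynomials of degree at most $2^{m-1}-2$. The criterion of
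Ref.~\cite{kj} is the case in which this polynomial is constant. With unrestricted
memory, fair games approach every continuous gain curve with values in $[-1,1]$
that vanishes at both ends. We have also identified all sets of winning mixtures
of $k$ games.

Under periodic switching, the prediction problem raised in Ref.~\cite{kj} has no
general solution, whether by an algorithm or by finitely many polynomial
inequalities. This concerns the exact sign of the best gain, whose value can still
be approximated \cite{chatterjee}. We have not tried to minimize the memory $29$,
and Theorem~\ref{th:periodic} says nothing about shorter memories. It would be
interesting to find the smallest memory at which the problem becomes undecidable.

\appendix
\section{Derivation of Eq.~(\ref{eq:signal})}

In this appendix we prove Lemma~\ref{lem:signal}. Fix distinct keywords
$\omega_0,\ldots,\omega_r$ of length $\ell$. No nonempty proper suffix of a keyword
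is a prefix of a keyword. Indeed, a suffix of length one is W, and a longer proper
suffix does not begin with LL. So keywords at different positions never overlap.

We suppress the label $G$ and add a row $j=0$ to the coefficients:
\begin{equation}
 b_0=-\sum_{j=1}^rb_j,\qquad
 (M_d)_{0i}=(c_d)_i-\sum_{j=1}^r(M_d)_{ji}\quad(1\le i\le r).
 \label{eq:row0}
\end{equation}
Let $J_j(t)$ be the indicator that $\sigma_{t-\ell}\ldots\sigma_{t-1}$ spells
$\omega_j$. Let $R_d(t)$ be the indicator that the $d-\ell-1$ results
$\sigma_{t-d+1},\ldots,\sigma_{t-\ell-1}$ are all wins, with $R_{\ell+1}=1$. Define
the bias at time $t$ by
\begin{equation}
 \beta_t=\sum_{j=0}^rJ_j(t)\Bigl[2^\ell b_j+\sum_{d\in\mathcal D}\sum_{i=1}^r
 2^{d-1}(M_d)_{ji}\,R_d(t)\,\sigma_{t-d}\,J_i(t-d)\Bigr],
 \label{eq:bias}
\end{equation}
using the coefficients of the game played at time $t$. This depends only on the
last $\ell+\max\mathcal D$ results, and it satisfies (i). For small coefficients
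$|\beta_t|<1$. In every game the coin is fair unless a keyword has just been
completed.

Put $v_j(t)=\langle\sigma_tJ_j(t)\rangle=\langle\beta_tJ_j(t)\rangle$. At most one
of the $J_j(t)$ is nonzero, so $v_j(t)$ is the mean of the $j$th term of
Eq.~\eqref{eq:bias}, and
\begin{equation}
 \mu_t=\langle\beta_t\rangle=\sum_{j=0}^rv_j(t).
 \label{eq:total}
\end{equation}
Two averages are needed.

First consider $\langle J_j(t)\rangle$. Given the past, the initial L of
$\omega_j$ appears at time $t-\ell$ with probability $(1-\beta_{t-\ell})/2$. No
keyword can end with a nonempty proper prefix of $\omega_j$, so the remaining
$\ell-1$ letters are produced by fair coins. Hence
\begin{equation}
 \langle J_j(t)\rangle=2^{-\ell}(1-\mu_{t-\ell}).
 \label{eq:av1}
\end{equation}

Next consider the word $\omega_i\,\sigma\,\mathrm W^{d-\ell-1}\omega_j$, where
$\sigma$ is either letter. Keywords occur in it only at its two ends. Any other
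occurrence would either overlap $\omega_i$ or $\omega_j$, or lie inside
$\sigma\mathrm W^{d-\ell-1}$, which contains no LL. Condition on the results up to
time $t-d$, and suppose that $J_i(t-d)=1$. The next $d-1$ results then spell
$\mathrm W^{d-\ell-1}\omega_j$ with probability exactly $2^{-(d-1)}$, because every
coin tossed along this word is fair. This holds whatever games are played.
Therefore
\begin{equation}
 \langle J_j(t)\,R_d(t)\,\sigma_{t-d}\,J_i(t-d)\rangle=2^{-(d-1)}\,v_i(t-d).
 \label{eq:av2}
\end{equation}

Substituting Eqs.~\eqref{eq:av1} and \eqref{eq:av2} into Eq.~\eqref{eq:bias}
gives, for $0\le j\le r$,
\begin{equation}
 v_j(t)=(1-\mu_{t-\ell})\,b_j+\sum_{d\in\mathcal D}\sum_{i=1}^r(M_d)_{ji}\,v_i(t-d).
\end{equation}
The rows $1\le j\le r$ form the first equation in \eqref{eq:signal}. Summing over
all rows and using Eqs.~\eqref{eq:row0} and \eqref{eq:total} gives the second.
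This completes the proof.

\begin{thebibliography}{99}
\bibitem{reimann} P. Reimann, Phys. Rep. {\bf 361}, 57 (2002).
\bibitem{pha} J. M. R. Parrondo, G. P. Harmer, and D. Abbott,
Phys. Rev. Lett. {\bf 85}, 5226 (2000).
\bibitem{kj} R. J. Kay and N. F. Johnson, Phys. Rev. E {\bf 67}, 056128 (2003);
arXiv:cond-mat/0207386.
\bibitem{el} S. N. Ethier and J. Lee, Electron. J. Probab. {\bf 14}, 1827 (2009).
\bibitem{luck} J.-M. Luck, \emph{Parrondo games as disordered systems},
arXiv:1905.04140.
\bibitem{amengual} P. Amengual, P. Meurs, B. Cleuren, and R. Toral,
\emph{Reversals of chance in paradoxical games}, arXiv:math/0601404.
\bibitem{strong} S. N. Ethier and J. Lee, \emph{How strong can the Parrondo effect
be?}, arXiv:1901.08257; part II, arXiv:2001.00291.
\bibitem{paz} A. Paz, \emph{Introduction to Probabilistic Automata}
(Academic Press, New York, 1971).
\bibitem{blondel} V. D. Blondel and V. Canterini, Theory Comput. Syst. {\bf 36},
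231 (2003).
\bibitem{chatterjee} K. Chatterjee, D. Lurie, R. Saona, and B. Ziliotto,
\emph{Uniform value and decidability in ergodic blind stochastic games},
arXiv:2405.12583.
\bibitem{gilbert} E. N. Gilbert, IRE Trans. Inf. Theory {\bf 6}, 470 (1960).
\bibitem{ms} Y. Matiyasevich and G. S\'enizergues, in \emph{Proceedings of the
11th IEEE Symposium on Logic in Computer Science} (1996), p.~523;
Theor. Comput. Sci. {\bf 330}, 145 (2005).
\bibitem{paterson} M. S. Paterson, Stud. Appl. Math. {\bf 49}, 105 (1970).
\bibitem{keane} M. S. Keane and G. L. O'Brien, ACM Trans. Model. Comput. Simul.
{\bf 4}, 213 (1994).
\end{thebibliography}

\end{document}
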